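\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\done}{$\square$\medskip}

\title{\bf Non-uniqueness of invariant norms in the indecomposable case of the Breuil-Schneider conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

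\begin{document}
\maketitle

\begin{abstract}
Sorensen proved that a locally algebraic representation $\xi\otimes\pi$ of a $p$-adic reductive group has an invariant norm, if $\pi$ is essentially discrete series and the central character is integral. We show that, once finitely many weights of a non-compact simple factor are excluded, it has continuum many inequivalent invariant norms, admissible completions of unbounded residual length, and a non-admissible universal completion. For $\GL(n)$ the excluded weights do not depend on $\pi$. For supercuspidal and Steinberg representations we determine them exactly. The proof rests on a density theorem for $p$-adic modular forms with coefficients in a skew field.
\end{abstract}

\section{Introduction}

Let $F/\Q_p$ be a finite extension. Suppose we are given an $n$-dimensional Frobenius-semisimple Weil-Deligne representation $(r,N)$ of $W_F$, and integers
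$$
i_{1,\sigma}<\cdots<i_{n,\sigma}
$$
for each embedding $\sigma:F\to\bar\Q_p$. Breuil and Schneider [BS] attach to these data a representation $\xi\otimes\pi$ of $\GL_n(F)$, with $\xi$ algebraic and $\pi$ smooth. They conjectured that it has an invariant norm exactly when the data come from a potentially semistable Galois representation. The data forget the Hodge filtration, and one expects the choice of a norm to remember part of it. So there should usually be many norms.

Sorensen proved the conjecture when $(r,N)$ is indecomposable. He deduced it from the following statement about an arbitrary connected reductive group $G$ over $\Q_p$ [So, Theorem B]: {\it if $\xi$ is irreducible algebraic and $\pi$ is essentially discrete series, then $\xi\otimes\pi$ has an invariant norm if and only if its central character is integral.} His norm depends on an automorphic extension of $\pi$, and the theorem does not say whether this choice matters. Sometimes it does not. On the Steinberg representation, all invariant norms are equivalent.

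For $\GL_2(\Q_p)$, the $p$-adic local Langlands correspondence describes the irreducible admissible completions, see [Br] and [CDP]. Lattices in algebraic twists of the Steinberg representation of $\GL_2(F)$ are studied in [Te] and [GK]. For $\GL_n(F)$, patching gives norms for many other $\pi$, see [CEGGPS] and [P1], and the metric geometry of the set of norms is the subject of [P2]. Here we keep the hypotheses of Sorensen's theorem and strengthen its conclusion.

\medskip

We realize $V=\xi\otimes\pi$ over a sufficiently large finite extension $E/\Q_p$. A norm is {\it dominated} by another if it is bounded by a multiple of it. Consider the following properties.

\begin{enumerate}
\item[(a)] $V$ has admissible unitary completions whose reductions modulo $p$ have arbitrarily large (possibly infinite) length.
\item[(b)] $V$ has invariant norms $\|\cdot\|_S$, indexed by the subsets $S\subset\N$, such that $\|\cdot\|_S$ is dominated by $\|\cdot\|_T$ if and only if $S\setminus T$ is finite. In particular, it has $2^{\aleph_0}$ pairwise incomparable invariant norms.
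\item[(c)] The universal unitary completion of $V$ is not admissible.
\end{enumerate}

\noindent{\bf Theorem A}. {\it For $n\geq2$ there is a constant $C$, depending only on $n$ and $F$, with the following property. Suppose $(r,N)$ is indecomposable and the data come from a potentially semistable representation. If $i_{j+1,\sigma}-i_{j,\sigma}>C$ for at least one pair $(j,\sigma)$, then $\xi\otimes\pi$ satisfies} (a), (b) {\it and} (c).

\medskip

For a general group, write $G^{\rm sc}$ for the simply connected cover of the derived group.

\medskip

\noindent{\bf Theorem B}. {\it Let $G$ be a connected reductive group over $\Q_p$, let $G_1$ be a non-compact $\Q_p$-simple factor of $G^{\rm sc}$, and let $\pi$ be an essentially discrete series representation of $G$. There is a finite set $\Xi$ of algebraic representations of $G_1$, depending only on $\pi|_{G^{\rm sc}}$, with the following property. If $\xi\otimes\pi$ has integral central character, and the $G_1$-component of $\xi$ is not in $\Xi$, then $\xi\otimes\pi$ satisfies} (a), (b) {\it and} (c).

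\medskip

The set $\Xi$ cannot be omitted. We determine it at the two extremes of the discrete series. The supercuspidal case is elementary.

\medskip

\noindent{\bf Theorem C}. {\it Suppose $G^{\rm sc}$ is $\Q_p$-simple and non-compact, $\pi$ is supercuspidal or a twist of the Steinberg representation, and $\xi\otimes\pi$ has integral central character. If $\pi$ is a twist of Steinberg and $\dim\xi=1$, the invariant norm is unique up to equivalence. In every other case} (a), (b) {\it and} (c) {\it hold.}

\medskip

For prime $n$, this settles the indecomposable case for $\GL_n(F)$ in all weights. For split groups we also show how badly admissibility fails in (c).

\medskip

\noindent{\bf Theorem D}. {\it Let $G$ be the group of $F$-points of a split, simply connected, almost simple group, and let $\pi$ be a discrete series representation. For all but finitely many $\xi$, and any finitely generated $G$-stable lattice $L\subset\xi\otimes\pi$, every irreducible smooth $\bar\F_p$-representation of $G$ with the same central character as $L\otimes\bar\F_p$ is a subquotient of $L\otimes\bar\F_p$.}

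\medskip

We expect the dichotomy in Theorem C to hold for every discrete series. We have not been able to prove this, and we have no explicit bound for $C$ or $\Xi$. Also, the norms in (b) are not claimed to be admissible. Property (a) gives infinitely many admissible completions unless one of them has a reduction of infinite length, and we cannot rule that out.

\medskip

Like [So], we pass to a global model of $G$ which is compact at infinity. We give the ground field a second place $w$ above $p$, and let the level at $w$ shrink. This produces an increasing sequence of Sorensen's norms. Their supremum is induced by a space $\Omega$ of $p$-adic modular forms whose coefficients lie in the completed skew field of fractions of the Iwasawa algebra at $w$. The reduction of $\Omega$ contains all compactly supported functions on $G$ with the given central character. An Euler characteristic computation shows that the copies of $\xi\otimes\pi$, with $\xi$ in any infinite set, span a dense subspace of $\Omega$. Hence the supremum is admissible for only finitely many $\xi$, and (a), (b), (c) follow formally. Density theorems for supercuspidal forms of fixed weight in completed cohomology are proved in [EP] and [FS].

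\section{Modular forms with coefficients in a skew field}

\subsection{Preliminaries}

\subsubsection{Notation}

The field $E\subset\bar\Q_p$ has ring of integers $\OO_E$, uniformizer $\varpi$ and residue field $k$. For a normed space $Y$ with unit ball $Y^\circ$, put $\bar Y=Y^\circ/\varpi Y^\circ$. As in [So], discrete series over $\bar\Q_p$ are defined through an isomorphism $\iota:\C\to\bar\Q_p$, which we fix. We write $\pi_\C$ for the resulting base change, and $\ind$ for compact induction.

Until Section 4.4, $G=G_0(F)$, where $G_0$ is simply connected, absolutely almost simple and isotropic over $F$. Algebraic representations are those of ${\rm Res}_{F/\Q_p}G_0$, and $\xi$ is always irreducible. The center $Z$ of $G$ is finite. We assume that $E$ splits ${\rm Res}_{F/\Q_p}G_0$, contains the values of all characters of $Z$, and is large enough for Lemma \ref{borel}. We call a nonzero smooth $E$-representation $\pi$ {\it square-integrable} if $Z$ acts by a character and $\pi_\C$ is a finite direct sum of discrete series.

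\subsubsection{Admissible norms}

An invariant norm on a locally algebraic representation $V$ is {\it admissible} if the completion is admissible in the sense of [ST]. For an open pro-$p$ subgroup $H$, this means that the continuous dual is finitely generated over $\OO_E[[H]][1/p]$. Equivalently, $\dim\bar V^H<\infty$. Since Iwasawa algebras are noetherian, we have the following standard facts.

\begin{itemize}
\item An invariant norm dominated by an admissible one is admissible. So is the maximum of finitely many admissible norms.
\item Continuous equivariant maps between admissible Banach representations have closed image.
\item Subquotients of admissible smooth $k$-representations are admissible.
\end{itemize}

\subsubsection{Ranks of Iwasawa modules}

Let $H$ be a uniform pro-$p$ group of dimension $d$, and let $H_m=H^{p^m}$, which has index $p^{md}$. The graded ring of $\F_p[[H]]$ is $\F_p[X_1,\ldots,X_d]$, where $X_i$ is the symbol of $h_i-1$ for a minimal set of generators $h_i$ [DDMS, Theorem 7.24]. So for any skew field $D$ of characteristic $p$, the complete filtered ring $D[[H]]=\varprojlim D[H/H_m]$ has graded ring $D[X_1,\ldots,X_d]$. It is therefore a left and right noetherian domain, as is $\OO_E[[H]]$, and finitely generated modules have a rank. The next lemma goes back to Harris [Ha], see also [BLLS].

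\begin{lem}\label{harris}
If $M$ is a finitely generated $D[[H]]$-module of rank $a$, then
$$
\dim_DM_{H_m}=ap^{md}+O(p^{m(d-1)}).
$$
The same holds for $\dim_EM_{H_m}[1/p]$, if $M$ is a finitely generated $\OO_E[[H]]$-module of rank $a$.
\end{lem}

\pf Let $R$ be the ring in question. There are maps $R^a\to M$ and $M\to R^a$ with torsion cokernels. So it suffices to treat $M=R/Rx$ with $x\neq0$. If $R=\OO_E[[H]]$, we may assume $\varpi\nmid x$, and reducing modulo $\varpi$ can only increase the dimension. So let $R=D[[H]]$. The symbol of $h_i^{p^m}-1$ is $X_i^{p^m}$. Hence ${\rm gr}\,M_{H_m}$ is spanned by the monomials which have all exponents less than $p^m$ and are not divisible by the leading monomial of the symbol of $x$. There are $O(p^{m(d-1)})$ of these. \done

\subsection{The global setting}

\subsubsection{A lattice and a skew field}

Choose a totally real field $\dot F$ with distinct places $v,w$ above $p$, such that $\dot F_v=F$. By [BH, Theorem B], $G_0$ has a model $\dot G$ over $\dot F$ which is compact at all infinite places. Choose a compact open subgroup $U\times U^{v,w}$ of the finite adelic points of $\dot G$ away from $v$, with $U\subset\dot G(\dot F_w)$ uniform. Let $\Gamma$ be its intersection with $\dot G(\dot F)$. Then $\Gamma$ is a cocompact lattice in $G$. It embeds in $U$, so it is torsion-free. Put $U_n=U^{p^n}$ and $\Gamma_n=\Gamma\cap U_n$. We normalize the Haar measure by $\vol(\Gamma\backslash G)=1$.

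Let $\Lambda=\OO_E[[U]]$. Since $\Lambda/\varpi$ is a domain, the $\varpi$-adic absolute value on $\Lambda$ is multiplicative, and it extends to the skew field of fractions. Let $\E$ be the completion, $\OO_\E$ its unit ball, and $D=\OO_\E/\varpi$ its residue skew field. The field $E$ is central in $\E$, we have $|\E|=|E|$, and
$$
k[\Gamma]\subset k[[U]]\subset D.
$$
Banach spaces over $\E$ will be right vector spaces, with norms taking values in $|E|$. As in the commutative case, a basis of $\bar Y$ lifts to an orthonormal basis of $Y$. For a closed subspace $Y'\subset Y$, the reduction of $Y/Y'$ is $\bar Y/\bar Y'$.

If $M$ is a finitely presented $E[\Gamma]$-module, then $\Hom_\Gamma(M,-)$ is the kernel of a matrix over $E[\Gamma]$. Applying Lemma \ref{harris} to the cokernel of that matrix gives
\begin{equation}\label{approx}
\dim_\E\Hom_\Gamma(M,\E)=\lim_n\frac{\dim_E\Hom_\Gamma(M,E[U/U_n])}{[U:U_n]}=\lim_n\frac{\dim_E\Hom_{\Gamma_n}(M,E)}{[\Gamma:\Gamma_n]}.
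\end{equation}

\subsubsection{The space of modular forms}

Fix a character $\omega:Z\to E^*$.

\begin{df}
$\Omega$ is the space of continuous functions $f:G\to\E$ such that $f(\gamma gz)=\gamma f(g)\omega(z)$ for all $\gamma\in\Gamma$ and $z\in Z$, with the sup-norm.
\end{df}

The group $G$ acts by right translation, continuously and by $\E$-linear isometries. Let $K\supset Z$ be a compact open subgroup. As $\Gamma$ acts freely on $G/K$, the restriction $\Omega|_K$ is a sum of $\vol(K)^{-1}$ copies of the space of continuous $\omega$-central functions $K\to\E$. Thus, for a finite-dimensional continuous $E$-representation $W$ of $K$ with central character $\omega$,
\begin{equation}\label{free}
\dim_\E\Hom_K(W,\Omega)=\dim W/\vol(K).
\end{equation}
For a locally algebraic $V$ with central character $\omega$, evaluation at $1$ identifies $\Hom_G(V,\Omega)$ with $\Hom_\Gamma(V,\E)$.

Let $X_\omega$ be the space of locally constant, compactly supported functions $G\to k$ on which $Z$ acts by the reduction of $\omega$.

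\begin{lem}\label{regular}
$X_\omega$ embeds in $\bar\Omega$ as a $k[G]$-module. No nonzero subrepresentation of $X_\omega$ is admissible.
\end{lem}

\pf The embedding sends $f$ to $g\mapsto\sum_\gamma\gamma^{-1}f(\gamma g)\in k[\Gamma]\subset D$. Next, let $f\neq0$, and let $H$ be an open pro-$p$ subgroup. As $G$ is not compact, $f$ has infinitely many translates $f_j$ such that the sets ${\rm supp}(f_j)H$ are disjoint. The $H$-span of each $f_j$ contains a nonzero $H$-fixed vector, and these vectors are linearly independent. \done

\subsubsection{Multiplicities of discrete series}

By a {\it resolution} of a smooth representation $\pi$ with a central character, we mean an exact sequence
$$
0\to C_l\to\cdots\to C_0\to\pi\to0,
$$
where each $C_q$ is a finite sum of representations $\ind_K^G\tau$. Here $K\supset Z$ is compact open, and $\tau$ is smooth and finite-dimensional, with the central character of $\pi$. We let $|C_q|$ be the corresponding sum of the numbers $\dim\tau/\vol(K)$. We use the following results of Schneider and Stuhler [SS, II.3 and III.4], see also [Me]. They descend from $\C$ to $E$, since the complex of [SS] is defined over $E$.

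\begin{itemize}
\item Every such $\pi$ of finite length has a resolution.
\item A square-integrable $\pi$ has a resolution with $\sum(-1)^q|C_q|=d(\pi)$. Here $d(\pi)>0$ is the sum of the formal degrees of the constituents of $\pi_\C$.
\item If $\pi$ and $\pi'$ are square-integrable, then $\Ext_G^q(\pi,\pi')=0$ for $q>0$, in the category of smooth representations.
\end{itemize}

\begin{thm}\label{euler}
Let $\pi$ be square-integrable, and suppose $\xi\otimes\pi$ has central character $\omega$. For every resolution of $\pi$, and every $G$-stable $\E$-subspace $Y\subset\Omega$,
$$
\dim_\E\Hom_G(\xi\otimes\pi,Y)=\sum_q(-1)^q\dim_\E\Hom_G(\xi\otimes C_q,Y).
$$
In particular $\dim_\E\Hom_G(\xi\otimes\pi,\Omega)=d(\pi)\dim\xi$, and $\sum(-1)^q|C_q|=d(\pi)$ for every resolution.
\end{thm}

\pf The last sentence follows from the formula and (\ref{free}). Let $\mathcal A(Y)$ be the space of smooth vectors in $\Hom_E(\xi,Y)$. The $C_q$ are projective, so we must show that $\Ext^q_G(\pi,\mathcal A(Y))=0$ for $q>0$.

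\smallskip

{\it Step 1: every nonzero $E$-subrepresentation $\sigma\subset\mathcal A(\Omega)$ of finite length is semisimple and square-integrable.}

The $E[\Gamma]$-modules $\xi\otimes\ind_K^G\tau$ are free of finite rank, so $\xi\otimes\sigma$ is finitely presented. Let $\mathcal A_n$ be the smooth induction of $\xi^\vee$ from $\Gamma_n$ to $G$. By (\ref{approx}),
\begin{equation}\label{limit}
\dim_\E\Hom_G(\sigma,\mathcal A(\Omega))=\lim_n\frac{\dim_E\Hom_G(\sigma,\mathcal A_n)}{[\Gamma:\Gamma_n]},
\end{equation}
and similarly for quotients of $\sigma$. Since $\dot G$ is compact at infinity, $\xi^\vee_\C$ is a unitary representation of $\Gamma$. Thus $(\mathcal A_n)_\C$ is unitary and admissible, hence semisimple. So the right side of (\ref{limit}) is unchanged when $\sigma$ is replaced by its maximal semisimple quotient. The inclusion of $\sigma$ therefore factors through that quotient, and $\sigma$ is semisimple.

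We may now assume $\sigma$ is irreducible. By (\ref{limit}), each constituent $\sigma'$ of $\sigma_\C$ has multiplicity $m_n\geq c[\Gamma:\Gamma_n]$ in $(\mathcal A_n)_\C$ for large $n$, with $c>0$. We argue as in [DW]. Let $u\in\sigma'$ be a unit vector, and let $f$ be the function $\overline{\langle gu,u\rangle}$ cut off to a compact open set $Q$. Then $\langle\sigma'(f)u,u\rangle=\|f\|_2^2$. The $\Gamma_n$ are normal in $\Gamma$ with trivial intersection, so for large $n$ no nontrivial element of $\Gamma_n$ is $G$-conjugate into $QQ^{-1}$. Computing the Hilbert-Schmidt norm of $f$ on $(\mathcal A_n)_\C$ then gives
$$
m_n\|f\|_2^4\leq[\Gamma:\Gamma_n]\,\|f\|_2^2\,\dim\xi.
$$
So $\|f\|_2^2\leq c^{-1}\dim\xi$ for every $Q$, and $\sigma'$ is a discrete series.

\smallskip

{\it Step 2: vanishing.}

By [Be, Section 3], there are arbitrarily small compact open subgroups $H$ with the following two properties, both of which descend from $\C$ to $E$. The class of representations generated by their $H$-fixed vectors is stable under subquotients. The Hecke algebra $\mathcal H$ of $(G,H)$ is finite over its center $\mathfrak Z$, which is a finitely generated algebra. Take such an $H$ for which $\pi^H$ generates $\pi$. Then
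$$
\Ext^q_G(\pi,\mathcal A(Y))=\Ext^q_{\mathcal H}(\pi^H,\mathcal A(Y)^H).
$$
Let $z_1,\ldots,z_s$ generate the annihilator of $\pi^H$ in $\mathfrak Z$. They act $\E$-linearly on the finite-dimensional $\E$-space $\mathcal A(Y)^H$. By Fitting's lemma, this space is a direct sum of $\mathcal H$-modules on which some $z_i$ is bijective, and a module $M$ on which all the $z_i$ are nilpotent. Summands of the first kind contribute nothing to $\Ext$. On $M$, the algebra $\mathcal H$ acts through a quotient of finite dimension over $E$. So $M$ is a union of submodules of finite length. By Step 1, it is a direct sum of modules $\sigma^H$ with $\sigma$ square-integrable, and these contribute nothing for $q>0$. \done

\subsubsection{The automorphic norms}

Let $V=\xi\otimes\pi$ be as in Theorem \ref{euler}. The space $\Hom_\Gamma(V,\E)$ is the kernel of a matrix over $E[\Gamma]$. Clearing denominators, we find a basis $\phi_1,\ldots,\phi_m$ with values in $\Lambda[1/p]$. For $x\in\Lambda[1/p]$, let $|x|_n$ be the sup-norm of its image in $E[U/U_n]$. These numbers increase to $|x|$. Put
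$$
\|v\|_n=\max_i\sup_{g\in G}|\phi_i(gv)|_n,\qquad\|v\|_\infty=\sup_n\|v\|_n=\max_i\sup_{g\in G}|\phi_i(gv)|.
$$
These are invariant seminorms. They are finite because $\Gamma$ is cocompact.

\begin{cor}\label{auto}
For large $n$, $\|\cdot\|_n$ is an admissible norm on $V$.
\end{cor}

\pf Since $\xi$ is absolutely irreducible for the Lie algebra, any subrepresentation of $V$ has the form $\xi\otimes\pi'$, with $\pi'$ a direct summand of $\pi$. If $\pi'\neq0$, this has a nonzero map to $\Omega$ by Theorem \ref{euler}. So $\|\cdot\|_\infty$ is a norm. As $V$ has finite length, so is $\|\cdot\|_n$ for large $n$. The latter is induced by an embedding into finitely many copies of the admissible representation $\mathcal C(\Gamma_n\backslash G,E)$. \done

The $\|\cdot\|_n$ are finite maxima of norms of the kind constructed in [So]. Our aim is to show that their supremum is usually not admissible.

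\section{A density theorem}

\subsection{A Borel subgroup in general position}

Let $B$ be a Borel subgroup of $({\rm Res}_{F/\Q_p}G_0)_E$, with fundamental weights $\eta_j$. For a dominant weight $\mu=\sum\mu_j\eta_j$, let $\xi_\mu$ be the irreducible representation of highest weight $\mu$, and $e_\mu$ a highest weight vector. Put $|\mu|=\max_j\mu_j$.

\begin{lem}\label{borel}
If $E$ is large enough, $B$ can be chosen so that the following holds for all $j$. The stabilizer in $G$ of the line $Ee_{\eta_j}$ is $Z$, and some linear form on $\xi_{\eta_j}$ vanishes nowhere on $Ge_{\eta_j}$.
\end{lem}

\pf Start with a splitting field $E_0$, a Borel subgroup $B_0$ over $E_0$, and $E_0$-rational bases of the $\xi_{\eta_j}$ containing highest weight vectors $e^0_j$. Let $E_1$ be the compositum of all extensions of $E_0$ of degree at most $\max_j\dim\xi_{\eta_j}$. It is finite over $E_0$.

Let $u$ run over the unipotent radical opposite to $B_0$, which is an affine space. The vectors $ue^0_j$ span $\xi_{\eta_j}$, so for each $j$ their coordinates are linearly independent polynomials in $u$. For large $b$, they remain independent after the substitution $u=(t,t^b,t^{b^2},\ldots)$. Take $t\in\bar\Q_p$ of large degree over $E_1$. Then the coordinates of $e_{\eta_j}=ue^0_j$ are linearly independent over $E_1$. Let $E\supset E_1(t)$ and $B=uB_0u^{-1}$.

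The group $G$ acts by matrices over $E_0$. So a nonzero $E_0$-rational linear form vanishes nowhere on $Ge_{\eta_j}$. If $ge_{\eta_j}=ce_{\eta_j}$, the eigenvalue $c$ lies in $E_1$. The matrix $g-c$ then has entries in $E_1$ and kills $e_{\eta_j}$, so it is zero. Thus $g$ acts by a scalar in a nontrivial irreducible representation of an almost simple group $G_0\times_{F,\sigma}E$, and $g$ is central. \done

\subsection{Limit multiplicities in the weight}

We need to count algebraic vectors in Banach representations. For products of copies of $\SL_2$, and commutative coefficients, this is a theorem of Fu [Fu]. See [AW] and [GS] for related results and conjectures. We require coefficients in $\E$, and uniformity under smooth twists, so we give a direct argument.

\begin{lem}\label{twist}
Let $K\supset Z$ be a compact open subgroup, and $H\subset K$ an open pro-$p$ subgroup. There is an integer $a$ such that, for every unitary Banach representation $Y$ of $K$ over $\E$, and every $\mu$,
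$$
\dim_\E\Hom_K(\xi_\mu,Y)\leq\frac{\dim_D\bar Y^H}{[K:HZ]}\Big(1+\frac a{|\mu|+1}\Big)^{\dim G}\dim\xi_\mu.
$$
\end{lem}

\pf Let $R_\mu$ be the space of functions $x\mapsto\ell(xe_\mu)$ on $K$, with $\ell\in\xi_\mu^\vee$. It has dimension $\dim\xi_\mu$. Since $e_\mu\otimes e_\nu$ generates $\xi_{\mu+\nu}$, we have $R_\mu R_\nu\subset R_{\mu+\nu}$.

Fix $j$, and write $\eta=\eta_j$. By Lemma \ref{borel}, some $f_0\in R_\eta$ vanishes nowhere, and the algebra $\bigcup_af_0^{-a}R_{a\eta}$ separates the points of $K/Z$. By the non-archimedean Stone-Weierstrass theorem [Ka], this algebra is dense in $\mathcal C(K/Z,E)$. Let $K_1,\ldots,K_t$ be the cosets in $HZ\backslash K$. For large $a$, there are $f_1,\ldots,f_t\in R_{a\eta}$ such that
$$
|f_0^{-a}f_i-1_{K_i}|<1\quad\text{on }K.
$$
We take one $a$ which works for all $j$. Given $\mu$, choose $j$ with $\mu_j=|\mu|$.

We may assume $s=\dim_D\bar Y^H$ is finite. Choose an $\E$-linear map $\ev:Y\to\E^s$ of norm at most one, whose reduction is injective on $\bar Y^H$. The $\F_p[H]$-span of a nonzero vector of $\bar Y$ contains a nonzero $H$-fixed vector. Hence
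$$
\max_{h\in H}\|\ev(hy)\|=\|y\|\quad\text{for all }y\in Y.
$$
For $\phi\in\Hom_K(\xi_\mu,Y)$, put $F_\phi(x)=\ev(\phi(xe_\mu))$. This function lies in $R_\mu\otimes_E\E^s$. On each coset $K_i$, the maximum of $\|F_\phi\|$ is $\|\phi(e_\mu)\|$, which is nonzero if $\phi\neq0$. Consider the $\E$-linear map
$$
\Hom_K(\xi_\mu,Y)^t\to R_{\mu+a\eta}\otimes_E\E^s,\qquad(\phi_i)\mapsto\sum_if_iF_{\phi_i}.
$$
It is injective. Indeed, given a nonzero tuple, choose $i$ with $\|\phi_i(e_\mu)\|$ maximal, and $x\in K_i$ where $\|F_{\phi_i}\|$ takes this value. At $x$, the $i$th term is strictly larger than all the others.

So $t\dim_\E\Hom_K(\xi_\mu,Y)\leq s\dim\xi_{\mu+a\eta}$. We conclude by Weyl's dimension formula, since $\langle\mu+\rho,\alpha^\vee\rangle\geq(\mu_j+1)\langle\eta_j,\alpha^\vee\rangle$ for every positive root $\alpha$. \done

Below, $\xi\to\infty$ means that $\xi$ leaves every finite set.

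\begin{thm}\label{rank}
Let $Y\subsetneq\Omega$ be a closed $G$-stable $\E$-subspace. There are a number $\beta<1$, and numbers $\epsilon(\xi)$ tending to $0$ as $\xi\to\infty$, such that
$$
\Big|\dim_\E\Hom_G(\xi\otimes C,Y)-\beta|C|\dim\xi\Big|\leq\epsilon(\xi)|C|\dim\xi
$$
for every $C=\ind_K^G\tau$ such that $\xi\otimes\tau$ has central character $\omega$.
\end{thm}

\pf Let $H\subset G$ be an open uniform subgroup, so that $H\cap Z=1$. Put $Y'=\Omega/Y$. The $D$-linear dual of $\bar\Omega$ is free over $D[[H]]$, of rank $h=\vol(HZ)^{-1}$. The dual of $\bar Y'$ is a nonzero submodule, so its rank is $(1-\beta)h$ with $\beta<1$. The dual of $\bar Y$ is the quotient, of rank $\beta h$. Invariants are dual to coinvariants, so Lemma \ref{harris} gives
$$
\vol(H_mZ)\dim_D\bar Y^{H_m}\to\beta,\qquad\vol(H_mZ)\dim_D(\bar Y')^{H_m}\to1-\beta.
$$

There are finitely many conjugacy classes of maximal compact subgroups. By induction in stages, it is enough to treat one fixed $K$. Let $\epsilon>0$. Fix $m$ so large that $H_m\subset K$, and both quantities above are within $\epsilon$ of their limits. Choose a $K$-stable lattice in $\tau^\vee$. As $H_m$ is pro-$p$, the reduction of $\tau^\vee\otimes Y$ is a successive extension of $\dim\tau$ copies of $\bar Y$, as an $H_m$-representation. By Lemma \ref{twist} for $\tau^\vee\otimes Y$,
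$$
\dim_\E\Hom_K(\xi\otimes\tau,Y)\leq(\beta+2\epsilon)|C|\dim\xi
$$
for all $\xi$ outside a finite set which does not depend on $\tau$. The same holds for $Y'$, with $1-\beta$ in place of $\beta$. By (\ref{free}) and left exactness, the two dimensions add up to at least $|C|\dim\xi$. This gives the lower bound for $Y$. \done

\subsection{Density of the discrete series}

\begin{df}
A set $\mathcal P$ of square-integrable representations is balanced if there is a constant $c$ such that every $\pi\in\mathcal P$ has a resolution with $\sum_q|C_q|\leq c\,d(\pi)$.
\end{df}

Every finite set is balanced. Infinite sets are needed only for Theorem A.

\begin{thm}\label{dense}
Let $\xi_1,\xi_2,\ldots$ be pairwise distinct, and let $\pi_1,\pi_2,\ldots$ belong to a balanced set. Suppose every $\xi_j\otimes\pi_j$ has central character $\omega$. Then the images of all $G$-maps $\xi_j\otimes\pi_j\to\Omega$ span a dense subspace.
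\end{thm}

\pf Let $Y$ be the closure of the span. It is an $\E$-subspace, and $\xi_j\otimes\pi_j$ has the same multiplicity in $Y$ as in $\Omega$. If $Y\neq\Omega$, Theorems \ref{euler} and \ref{rank} give
$$
d(\pi_j)\dim\xi_j=\dim_\E\Hom_G(\xi_j\otimes\pi_j,Y)\leq\big(\beta+c\,\epsilon(\xi_j)\big)d(\pi_j)\dim\xi_j.
$$
This is impossible for large $j$. \done

\section{Many norms on discrete series}

\subsection{Flexible representations}

This subsection applies to any $p$-adic reductive group.

\begin{df}
A finitely generated locally algebraic representation is flexible if it has admissible invariant norms $\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ whose supremum $\|\cdot\|_\infty$ is finite and not admissible.
\end{df}

\begin{lem}\label{flex}
A flexible representation $V$ satisfies {\rm(a), (b)} and {\rm(c)}.
\end{lem}

\pf The universal completion is taken with respect to a finitely generated lattice. Its norm dominates every invariant norm, in particular $\|\cdot\|_\infty$. This proves (c).

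No $\|\cdot\|_n$ dominates $\|\cdot\|_\infty$. So we can inductively choose $n_0<n_1<\cdots$ and nonzero vectors $v_1,v_2,\ldots$ such that
$$
\|v_j\|_{n_{j-1}}\leq\frac{\|v_j\|_\infty}{(j+1)!},\qquad\|v_j\|_{n_j}\geq\frac{\|v_j\|_\infty}2.
$$
Let $c_j(S)$ be $1/j!$ if $j\in S$, and $1/(j+1)!$ otherwise. This is non-increasing in $j$. Put $\|v\|_S=\sup_{j\geq1}c_j(S)\|v\|_{n_j}$. Then
$$
\tfrac12c_j(S)\|v_j\|_\infty\leq\|v_j\|_S\leq c_j(S)\|v_j\|_\infty.
$$
If $j\in S\setminus T$, it follows that $\|v_j\|_S\geq\frac{j+1}2\|v_j\|_T$. On the other hand, if $S\setminus T$ is finite, the ratios $c_j(S)/c_j(T)$ are bounded. This proves (b).

For (a), let $L_n$ be the unit ball of $\|\cdot\|_n$, and $\Pi_n$ the completion. We may assume that every $L_n/\varpi L_n$ has finite length. Fix $n$, and choose $u_1,\ldots,u_s\in L_n$ generating $L_n/\varpi L_n$ under $G$. If an invariant norm is bounded on $L_n$, its supremum there is attained at some $u_i$. So if all the $\|\cdot\|_{n'}$ were bounded on $L_n$, they would be bounded there by $\max_i\|u_i\|_\infty$, and $\|\cdot\|_n$ would dominate $\|\cdot\|_\infty$. Hence, for some $n'>n$, the map $\Pi_{n'}\to\Pi_n$ is not an isomorphism. Its image is dense and closed, so it is onto, and its kernel is nonzero. The length of the reduction is additive, and does not depend on the choice of an open bounded invariant lattice. So it is strictly larger for $\Pi_{n'}$ than for $\Pi_n$. \done

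\subsection{The simple case}

Let $X$ be a nonzero $k[G]$-module. We say that an $\OO_E[G]$-module $M$ {\it avoids} $X$ if no subquotient of $M$ is isomorphic to a nonzero submodule of $X$. Equivalently, $M$ has no nonzero map to the injective hull of $X$ in the category of $\OO_E[G]$-modules. This property therefore passes to subquotients, extensions and arbitrary sums. By a lattice we mean an $\OO_E$-submodule which spans.

\begin{thm}\label{key}
Let $\mathcal P$ be balanced, and let $X\subset X_\omega$ be a nonzero subrepresentation. For all but finitely many $\xi$, the following holds. Suppose $\pi\in\mathcal P$, the representation $\xi\otimes\pi$ has central character $\omega$, and $L\subset\xi\otimes\pi$ is a $G$-stable lattice on which the norm $\|\cdot\|_\infty$ of Section 2.2.4 is bounded. Then $L/\varpi L$ does not avoid $X$.
\end{thm}

\pf Otherwise there are counterexamples $(\xi_j,\pi_j,L_j)$, with the $\xi_j$ pairwise distinct. After scaling, $\|\cdot\|_\infty\leq1$ on $L_j$. Let $\Phi_{j,i}:\xi_j\otimes\pi_j\to\Omega$ be the basis of $G$-maps which defines this norm, and put
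$$
M=\sum_{j,i}\Phi_{j,i}(L_j)\,\OO_\E\subset\Omega^\circ.
$$
The module $M/\varpi M$ is a quotient of a direct sum of copies of the $L_j/\varpi L_j$. So it avoids $X$, and hence so does $M[1/p]/\varpi M$. By Theorem \ref{dense}, $M[1/p]$ is dense in $\Omega$. The map
$$
(M[1/p]\cap\Omega^\circ)/\varpi M\to\bar\Omega
$$
is therefore onto, and $\bar\Omega$ avoids $X$. This contradicts Lemma \ref{regular}. \done

\begin{cor}\label{simple}
Let $\mathcal P$ be balanced. For all but finitely many $\xi$, the representation $\xi\otimes\pi$ is flexible for every $\pi\in\mathcal P$.
\end{cor}

\pf By Lemma \ref{regular}, admissible smooth $k$-representations avoid $X_\omega$. Apply Theorem \ref{key} to $X=X_\omega$ and the unit ball of $\|\cdot\|_\infty$, for each of the finitely many $\omega$. It shows that $\|\cdot\|_\infty$ is not admissible. Now use Corollary \ref{auto}. \done

\noindent{\it Proof of Theorem D}. Let $K=G_0(\OO_F)$. It has finitely many irreducible smooth representations $\tau$ over $\bar\F_p$, and they are defined over $k$. Put $X_\tau=\ind_K^G\tau$. By [He, Proposition 6.3 and Corollary 6.5], the condition $\Hom_G(X_{\tau'},X_\tau)\neq0$ is symmetric in $\tau$ and $\tau'$, and nonzero maps between these representations are injective. A nonzero subrepresentation of $X_\tau$ contains some $\tau'$. So it contains $X_{\tau'}$, and hence a copy of $X_\tau$.

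If the central character of $\tau$ is the reduction of $\omega$, then $X_\tau$ embeds in $X_\omega$. Apply Theorem \ref{key} to these finitely many pairs $(\tau,\omega)$. Any invariant norm is bounded on a finitely generated lattice $L$. So for all but finitely many $\xi$, every $X_\tau$ with the right central character is a subquotient of $L/\varpi L$. Finally, every irreducible smooth $\bar\F_p$-representation is a quotient of some $X_\tau\otimes\bar\F_p$. \done

\subsection{The Steinberg and supercuspidal cases}

Here we can treat all weights, by using Poincar\'e series in place of Theorem \ref{dense}.

\begin{lem}\label{decay}
Let $V=\xi\otimes\pi$, with $\pi$ irreducible and square-integrable. Suppose there is a nonzero linear form $\ell$ on $V$ such that, for every $v$, the function $g\mapsto\ell(gv)$ tends to zero at infinity. Then $V$ is flexible.
\end{lem}

\pf The series $\phi(v)=\sum_\gamma\gamma^{-1}\ell(\gamma v)$ converges in $\Lambda[1/p]$. It defines an element of $\Hom_\Gamma(V,\E)$, and $|\phi(v)|=\max_\gamma|\ell(\gamma v)|$. So $\|\cdot\|_\infty$ dominates the norm $\sup_g|\ell(gv)|$. The reduction of $V$ for the latter norm embeds in $X_\omega$. By Lemma \ref{regular}, neither norm is admissible. \done

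If $\pi$ is supercuspidal, any nonzero $\ell\in\xi^\vee\otimes\pi^\vee$ will do, since its coefficients have compact support.

Next, let $A$ be a maximal $\Q_p$-split torus, and let $P=MN$ and $P^-=MN^-$ be opposite minimal parabolic subgroups containing it. For a root $\alpha$ which is simple for $N$, let $P_\alpha^-\supset P^-$ be the corresponding parabolic subgroup. For a ring $R$, the Steinberg representation is
$$
\St_R=\mathcal C^\infty(G/P^-,R)\Big/\sum_\alpha\mathcal C^\infty(G/P_\alpha^-,R).
$$
Extension by zero from the big cell gives an isomorphism $\mathcal C_c^\infty(N,R)\simeq\St_R$, and $\St_k$ is irreducible. See [BoS] and [Ly].

\begin{thm}\label{steinberg}
If $\xi\neq1$, then $\xi\otimes\St_E$ is flexible. On $\St_E$ itself, the invariant norm is unique up to equivalence.
\end{thm}

\pf Let $\xi\neq1$. We view $\xi\otimes\St_E$ as a quotient of $\mathcal C^\infty(G/P^-,\xi)$, on which $(gf)(x)=g\cdot f(g^{-1}x)$. Let $\lambda$ be the highest $A$-weight of $\xi$. It is dominant and nonzero, and the relative root system is irreducible. So $\lambda$ is a combination of the simple roots with strictly positive coefficients. The space $(\xi^\vee)^{N^-}$ is stable under $P^-$, and $A$ acts on it by $\lambda^{-1}$. Choose $b\neq0$ in this space, and put $\delta(f)=\langle b,f(1)\rangle$.

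For each $\alpha$ pick $n_\alpha\neq1$ in $N\cap P^-_\alpha$. The operator $(n_\alpha-1)^{\dim\xi}$ kills $\xi^\vee$, and $n_\alpha$ fixes the base point of $G/P_\alpha^-$. Hence $(n_\alpha-1)^{\dim\xi}\delta$ vanishes on $\mathcal C^\infty(G/P^-_\alpha,\xi)$. The $n_\alpha$ generate a torsion-free nilpotent group $N'$, whose group ring is a noetherian domain. By the Ore property, there is a nonzero element
$$
c\in\bigcap_\alpha E[N'](n_\alpha-1)^{\dim\xi}.
$$
Then $\ell=c\delta$ is a linear form on $\xi\otimes\St_E$. It is nonzero, since distinct elements of $N'$ give distinct points of $G/P^-$.

We check that its coefficients decay. Let $A^+$ be the set of $t\in A$ with $|\alpha(t)|\leq1$ for all simple $\alpha$. Let $f$ be supported in $N_1P^-/P^-$, with $N_1\subset N$ compact. Let $x$ run over a compact subset of $G$, and $t$ over $A^+$. If $\delta(xtf)\neq0$, then $x^{-1}=tnt^{-1}y$ with $n\in N_1$ and $y\in P^-$. Here $tnt^{-1}$ stays in a compact set, hence so does $y$. Moreover
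$$
\delta(xtf)=\langle b,y^{-1}tn^{-1}f(n)\rangle=\lambda(t)\langle yb,n^{-1}f(n)\rangle.
$$
So $\delta(xtf)=O(|\lambda(t)|)$, and the same bound holds for $\ell(xtf)$. By the Cartan decomposition, $G=QA^+Q$ for a compact set $Q$. For $v\in\xi\otimes\St_E$, the set $Qv$ is bounded in a finite-dimensional space spanned by the classes of such functions $f$. Hence $\ell(gv)=O(|\lambda(t)|)$ for $g\in QtQ$. As $\lambda(t)\to0$ when $t\to\infty$ in $A^+$, Lemma \ref{decay} applies.

Now let $\xi=1$. The lattice $\St_{\OO_E}$ is separated, and is generated by the characteristic function of a compact open subgroup of $N$. Let $L$ be the unit ball of any invariant norm. After scaling $L$, the lattice $\St_{\OO_E}$ lies in $L$ but not in $\varpi L$. The map $\St_k\to L/\varpi L$ is then nonzero, hence injective. This forces $L=\St_{\OO_E}$. \done

\subsection{The reductive case}

Now $G$ is any connected reductive group over $\Q_p$, and $V=\xi\otimes\pi$ has integral central character, with $\pi$ essentially discrete series. We adapt the reduction in [So, Section 4]. Write $G^{\rm sc}=\prod G_i$ as a product of $\Q_p$-simple groups. As explained there, for large $E$ we have a finite decomposition
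\begin{equation}\label{dec}
V|_{G^{\rm sc}}=\bigoplus_j\bigotimes_i(\xi_i\otimes\pi_{i,j}),
\end{equation}
where $\pi_{i,j}$ is a discrete series representation of $G_i$.

\begin{lem}\label{reductive}
If one of the $\xi_i\otimes\pi_{i,j}$ is flexible, then $V|_{G^{\rm sc}}$ has a flexible direct summand. If $V|_{G^{\rm sc}}$ has a flexible direct summand, then $V$ is flexible.
\end{lem}

\pf Every factor in (\ref{dec}) has an admissible invariant norm. This is Corollary \ref{auto} if $G_i$ is non-compact, and otherwise the factor is finite-dimensional. We may assume all norms take values in $|E|$. Reduction then commutes with tensor products. So an exterior tensor product of norms is admissible exactly when each factor is. Tensoring with a fixed norm also commutes with suprema, as one sees by choosing orthonormal bases of finite-dimensional subspaces. This proves the first assertion. It also shows that $V|_{G^{\rm sc}}$ has an admissible invariant norm.

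For the second assertion, extend the norms $\|\cdot\|_n$ from the summand to $V$, by taking the maximum with a fixed admissible norm on a complement. They are invariant under $G^{\rm sc}$, and under the center by integrality. These two groups generate an open normal subgroup of finite index in $G$. Let $R$ be a set of coset representatives containing $1$, and put
$$
\|v\|'_n=\max_{g\in R}\|gv\|_n.
$$
The center acts by scalars, so admissibility for $G$ and for $G^{\rm sc}$ agree. Hence these are admissible $G$-invariant norms. Their supremum is finite and dominates $\sup_n\|\cdot\|_n$, so it is not admissible. \done

Theorem B follows from Lemmas \ref{flex} and \ref{reductive}, and from Corollary \ref{simple} for $G_1$ and $\mathcal P=\{\pi_{1,1}\}$. Theorem C follows in the same way from Lemma \ref{decay} and Theorem \ref{steinberg}. For its uniqueness statement, note that a $G$-invariant norm is $G^{\rm sc}$-invariant.

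\subsection{The case of $\GL(n)$}

It remains to remove the dependence on $\pi$. We use a resolution built from types, in the spirit of [BrS].

\begin{lem}\label{types}
There is a constant $c$, depending only on $n$ and $F$, with the following property. For every essentially discrete series representation $\pi$ of $\GL_n(F)$ over $\bar\Q_p$, the restriction $\pi|_{\SL_n(F)}$ has a nonzero direct summand $\pi^0$ which has a resolution with $\sum|C_q|\leq c\,d(\pi^0)$.
\end{lem}

\pf Let $G^0\subset\GL_n(F)$ be the kernel of $|\det|$. We use the following results of Bushnell and Kutzko, see [BK1, 5.6.6, 7.7.1, 8.5.11] and [BK2]. The representation $\pi$ contains a simple type $(J,\kappa)$. Put $\tilde P=\ind_J^{\GL_n(F)}\kappa$, and let $\mathcal H$ be its endomorphism algebra, acting on the right.

\begin{itemize}
\item $\mathcal H$ is the Iwahori-Hecke algebra of $\GL_e(F')$, where $e\leq n$ and $[F':F]\leq n$. Its standard basis element $T_w$ is supported on $JwJ$.
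\item $\mathcal H=\bigoplus_{i\in\Z}\mathcal H_0\zeta^i$. The subalgebra $\mathcal H_0$ is generated by the $T_s$, with $s$ in the set $\Sigma$ of simple affine reflections, and is supported on $G^0$. The element $\zeta$ is invertible, and is supported on a nontrivial coset of $G^0$.
\item For $I\subsetneq\Sigma$, the group $J$ and the reflections in $I$ lie in a common maximal compact subgroup $K_I$.
\item The functor $\tilde P\otimes_{\mathcal H}-$ is exact, and $\pi=\tilde P\otimes_{\mathcal H}\chi$ for a character $\chi$ with $\chi(T_s)=-1$.
\end{itemize}

Put $P=\ind_J^{G^0}\kappa$. Grading $\tilde P$ by the valuation of the determinant, we see that it is a finite direct sum of translates of $P\otimes_{\mathcal H_0}\mathcal H$. So $P$ is flat over $\mathcal H_0$, and $\pi^0=P\otimes_{\mathcal H_0}\chi$ is a nonzero direct summand of $\pi|_{G^0}$. If $e=1$, then $\pi^0=P$ is its own resolution. Let $e>1$.

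For $I\subsetneq\Sigma$, let $\varepsilon_I$ be the idempotent of $\chi$ in the finite Hecke algebra generated by $I$. Take Iwahori invariants in the augmented chain complex of the building of $\SL_e(F')$, and twist by the involution which exchanges the trivial and sign characters. This gives a resolution of $\chi|_{\mathcal H_0}$, with $\bigoplus_{|I|=e-1-q}\mathcal H_0\varepsilon_I$ in degree $q$. Tensoring with $P$, we resolve $\pi^0$ by the representations
$$
P\varepsilon_I=\ind_{K_I}^{G^0}\tau_I,\qquad\tau_I=(\ind_J^{K_I}\kappa)\varepsilon_I.
$$
On $\ind_J^{K_I}\kappa$, the $T_w$ with $w\neq1$ have trace zero. So $\dim\tau_I=a_I[K_I:J]\dim\kappa$, where $a_I$ is the coefficient of $T_1$ in $\varepsilon_I$.

All the $K_I$ are conjugate in $\GL_n(F)$, and $G^0=\SL_n(F)K_I$. Restricting to $\SL_n(F)$, we obtain a resolution for which
$$
\frac{\sum|C_q|}{d(\pi^0)}=\frac{\sum|C_q|}{\sum(-1)^q|C_q|}=\frac{\sum_Ia_I}{\sum_I(-1)^{e-1-|I|}a_I}.
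$$
This number depends only on $e$ and the residue cardinality of $F'$, so it takes finitely many values. \done

\noindent{\it Proof of Theorem A}. Under its hypotheses, $\pi$ is essentially discrete series and $\xi\otimes\pi$ has integral central character [BS, Proposition 5.3]. Fix $E$ for $\SL_n(F)$ as in Section 2.1.1. Each $\pi^0$ in Lemma \ref{types}, with its resolution, is defined over a finite extension $E'/E$. Regard it as a representation over $E$. It is square-integrable, because Galois conjugates of generalized Steinberg representations are again generalized Steinberg (see [So, Section 4.4]). Restriction of scalars multiplies $|C_q|$ and $d(\pi^0)$ by the same factor. So the $\pi^0$ form a balanced set over the single field $E$.

The restriction of $\xi$ to $\SL_n(F)$ has highest weight with coordinates $i_{j+1,\sigma}-i_{j,\sigma}-1$. By Corollary \ref{simple}, there is a constant $C=C(n,F)$ such that $\xi\otimes\pi^0$ is flexible over $E$ as soon as one difference $i_{j+1,\sigma}-i_{j,\sigma}$ exceeds $C$.

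To obtain norms over $E'$, replace each $\|v\|_m$ by $\sup_{a\in E'^*}\|av\|_m/|a|$. The new norm dominates the old one. It is dominated, uniformly in $m$, by $\max_i\|a_iv\|_m$, where the $a_i$ form a basis of $E'/E$. So $\xi\otimes\pi^0$ is flexible over $E'$. Lemmas \ref{reductive} and \ref{flex} finish the proof. \done

\end{document}
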